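\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={425pt,650pt},centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\Hbar}{\overline{H}}
\newcommand{\Lbar}{\overline{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A short proof of the optimal rate on perforated domains]
{A short proof of the optimal homogenization rate for Hamilton--Jacobi
equations on perforated domains with Dirichlet boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Han and Tu: convex Hamilton--Jacobi
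equations on periodically perforated domains with Dirichlet data homogenize
at the rate $\mathcal{O}(\ep)$. By the Borsuk--Ulam theorem, the average
displacement, duration and action of $2^j$ paths can be reproduced by $n+3$
pieces of those paths, however large $j$ is. Convex duality then gives a
subsolution of the effective problem within $\mathcal{O}(\ep)$ of the
oscillating solution. No earlier homogenization theorem or estimate for the
metric function is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subsetneq\R^n$ be a nonempty, connected, open set with $C^1$
boundary such that $\Om+\Z^n=\Om$, and put $\Om_\ep=\ep\Om$ for $\ep>0$.
We consider the viscosity solution $u^\ep$ of
\begin{equation}\label{eq:eps}
\left\{\begin{aligned}
u^\ep_t+H\left(\tfrac{x}{\ep},Du^\ep\right)&=0
  &&\text{in }\Om_\ep\times(0,\infty),\\
u^\ep(x,t)&=b\left(x,\tfrac{x}{\ep}\right)
  &&\text{on }\partial\Om_\ep\times(0,\infty),\\
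u^\ep(x,0)&=g(x) &&\text{on }\ol\Om_\ep,
\end{aligned}\right.
\end{equation}
where the boundary condition is understood in the viscosity sense. In the
limit $\ep\to0$ the boundary data turn into the obstacle
$\ol b(x):=\min_{y\in\partial\Om}b(x,y)$, and the effective problem is
\begin{equation}\label{eq:lim}
\left\{\begin{aligned}
\max\left\{u-\ol b,\ u_t+\Hbar(Du)\right\}&=0
  &&\text{in }\R^n\times(0,\infty),\\
u(x,0)&=g(x) &&\text{on }\R^n.
\end{aligned}\right.
\end{equation}
The number $\Hbar(p)$ is determined by the existence of a periodic viscosity
solution $v_p\in C(\ol\Om)$ of the state-constraint cell problem
\begin{equation}\label{eq:cell}
H(y,p+Dv_p)\le\Hbar(p)\ \text{ in }\Om,\qquad
H(y,p+Dv_p)\ge\Hbar(p)\ \text{ on }\ol\Om.
\end{equation}
Han and Tu \cite{HT} proved that $|u^\ep-u|\le C\ep$. The purpose of this
paper is to give a simpler proof.

\subsection{Relevant Literature}
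Periodic homogenization of Hamilton--Jacobi equations goes back to
\cite{LPV}, and to \cite{HI,Alv} for perforated domains. In the whole space,
Capuzzo-Dolcetta and Ishii \cite{CDI} obtained the rate
$\mathcal{O}(\ep^{1/3})$. For convex $H$, Mitake, Tran and Yu \cite{MTY}
proved $u^\ep-u\ge-C\ep$ by means of correctors, and our lower bound follows
their idea.

The matching upper bound is due to Tran and Yu \cite{TY}. Following Burago
\cite{Bur}, they cut and reassemble minimizing curves to show that the
minimal action between two points, the metric function, is almost subadditive
and almost superadditive. Han, Jing, Mitake and Tran \cite{HJMT} carried this
out under state constraints, and the proof in \cite{HT} starts from their
estimates. The same method has been applied to Neumann conditions \cite{MN}
and, recently, to obstacle problems in $\R^n$ \cite{SY}.

We keep the topological ingredient of \cite{Bur,TY}. It is a form of the
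Hobby--Rice theorem \cite{HR}, and its proof, which we reproduce, can be found
in \cite{Pin,Bur,TY}. The device of halving repeatedly and retaining the half
with fewer intervals comes from Stromquist and Woodall \cite{SW}. Our
Lemma~\ref{lem:hull} also follows from Alon's necklace splitting theorem
\cite{Alon}, so it is not new as a statement about partitions. As far as we
know, what is new is its use on a family of unrelated paths, together with
convex duality, in place of the analysis of the metric function.

\subsection{Settings}
Besides the conditions on $\Om$ stated above, we make the assumptions of
\cite{HT} throughout.
\begin{itemize}
\item[$(\mathcal A_1)$] $H(y,p)$ is continuous on $\R^n\times\R^n$ and
  $\Z^n$-periodic in $y$.
\item[$(\mathcal A_2)$] $H(y,p)\to+\infty$ as $|p|\to\infty$, uniformly in $y$.
\item[$(\mathcal A_3)$] $H(y,p)$ is convex in $p$.
\item[$(\mathcal A_4)$] $b(x,y)$ is bounded and uniformly continuous on
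  $\R^n\times\partial\Om$, and $\Z^n$-periodic in $y$.
\item[$(\mathcal A_5)$] $g$ is bounded and Lipschitz on $\R^n$, and
  $g\le\ol b$.
\item[$(\mathcal A_6)$] $b$ is Lipschitz on $\R^n\times\partial\Om$.
\end{itemize}

Let $L(y,q)=\sup_p\{p\cdot q-H(y,p)\}$ and
$\Lbar(q)=\sup_p\{p\cdot q-\Hbar(p)\}$. By
$(\mathcal A_1)$--$(\mathcal A_3)$ there are $\delta,M>0$ such that
$H(y,p)\ge\delta|p|-M$ for all $p$, and $H(y,p)\le M$ for
$|p|\le\|Dg\|_{L^\infty}$. Hence
\begin{equation}\label{eq:L}
L(y,q)\le M\ \text{ for }|q|\le\delta,\qquad
L(y,q)\ge\|Dg\|_{L^\infty}|q|-M\ \text{ for all }q.
\end{equation}
We allow $L$ and $\Lbar$ to take the value $+\infty$. The customary
modification that makes $H$ quadratic at infinity is not needed, although the
proof applies without change to the modified Hamiltonian.

\subsection{Main result}

\begin{thm}[{\cite[Theorem 1.1]{HT}}]\label{thm:main}
Assume $(\mathcal A_1)$--$(\mathcal A_6)$, and let $u^\ep$ and $u$ be the
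viscosity solutions of \eqref{eq:eps} and \eqref{eq:lim}. There is a constant
$C$, depending only on $n$, $\Om$, $H$, $\|Dg\|_{L^\infty}$ and
$\|Db\|_{L^\infty}$, such that
\[
\|u^\ep-u\|_{L^\infty(\ol\Om_\ep\times[0,\infty))}\le C\ep
\qquad\text{for all }\ep>0.
\]
\end{thm}

The harder inequality is $u^\ep\le u+C\ep$. Along any path, $u^\ep$ increases
by at most the action. By periodicity and Lipschitz continuity, this remains
true up to $\mathcal{O}(\ep)$ after an arbitrary translation of the path.
Lemma~\ref{lem:hull} shows that passing to convex combinations of paths
multiplies this error by at most $n+3$. By duality, the convexified action is
at most the action for $\Lbar$. Thus $u^\ep$ is within $\mathcal{O}(\ep)$ of a
subsolution of \eqref{eq:lim}, and the comparison principle finishes the proof.

\subsection*{Notations}
We fix $\ep>0$. The letter $C$ denotes constants with the dependence stated in
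Theorem~\ref{thm:main}. A \emph{path} is an absolutely continuous curve
$\xi:[s,t]\to\ol\Om_\ep$, with $0\le s\le t$, whose \emph{action}
\[
A(\xi):=\int_s^tL\left(\frac{\xi(r)}{\ep},\dot\xi(r)\right)dr
\]
is finite. We write $\conv$ for the convex hull,
$\osc\phi=\sup\phi-\inf\phi$, and $m^*(p)=\sup_z\{p\cdot z-m(z)\}$.

\subsection*{Organization of this paper}
Section~\ref{sec:control} states the standard facts that we use and derives
the Lipschitz bounds. Section~\ref{sec:convex} contains the main argument, and
Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.
Section~\ref{sec:disc} compares it with the original proof. An elementary
property of $\Om$ is checked in the Appendix.

\section{Representation of solutions via optimal control}\label{sec:control}

\subsection{Standard facts}
We use three facts from the well-posedness theory. Each concerns a single
equation, and none involves the limit $\ep\to0$.

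\medskip\noindent
(F1) \emph{The control formula for the Dirichlet problem}
(\cite{Ish,Mit09}). Put $f_\ep(x,0)=g(x)$, and $f_\ep(x,\tau)=b(x,x/\ep)$ for
$x\in\partial\Om_\ep$ and $\tau>0$. Call a path $\xi:[\tau,t]\to\ol\Om_\ep$
\emph{admissible for $(x,t)$} if $\xi(t)=x$ and either $\tau=0$ or
$\xi(\tau)\in\partial\Om_\ep$. Then
\begin{equation}\label{eq:oc}
u^\ep(x,t)=\inf\left\{f_\ep(\xi(\tau),\tau)+A(\xi):
\xi\text{ is admissible for }(x,t)\right\}.
\end{equation}

\noindent
(F2) \emph{The control formula for the state-constraint problem}
(\cite{Mit08}), applied to the Hamiltonian $H(y,p+\cdot)$. Put
$\phi_p(x)=\ep v_p(x/\ep)$, with $v_p$ as in \eqref{eq:cell}. For
$x\in\ol\Om_\ep$ and $h\ge0$,
\begin{equation}\label{eq:corr}
\phi_p(x)-h\Hbar(p)=\inf\left\{\phi_p(\xi(0))+A(\xi)-p\cdot(x-\xi(0))\right\},
\end{equation}
where the infimum is over all paths $\xi:[0,h]\to\ol\Om_\ep$ with $\xi(h)=x$.

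\medskip\noindent
(F3) \emph{The comparison principle for the obstacle problem} (see \cite{BCD}
and \cite[Section 2.1]{SY}). We work with functions that are bounded and
uniformly continuous on every strip $\R^n\times[0,T]$, as $u$ is. If $w_1$ is
a subsolution and $w_2$ is a supersolution of the equation in \eqref{eq:lim},
and $w_1\le w_2$ at $t=0$, then $w_1\le w_2$.

\medskip
The formulas in (F1) and (F2) were first written for bounded domains. We use
them on periodic domains in the same way as \cite[Section 2.2]{HT} and
\cite[Section 1.2]{HJMT}, where they are also the starting point.

Taking $\tau=t$ in \eqref{eq:oc}, and using $g\le\ol b$ when $t=0$, gives
\begin{equation}\label{eq:bdry}
u^\ep(x,t)\le b(x,x/\ep)\qquad\text{for }x\in\partial\Om_\ep,\ t\ge0.
\end{equation}
Concatenating paths in \eqref{eq:oc} gives
\begin{equation}\label{eq:dpp}
u^\ep(\xi(t),t)\le u^\ep(\xi(s),s)+A(\xi)
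\qquad\text{for every path }\xi:[s,t]\to\ol\Om_\ep.
\end{equation}

\subsection{Lipschitz bounds}
By Lemma~\ref{lem:dist} and scaling, any $y,x\in\ol\Om_\ep$ are joined in
$\ol\Om_\ep$ by a curve of length at most $C_\Om|x-y|$. Traversing it at speed
$\delta$ and using \eqref{eq:L}, we obtain a path from $y$ to $x$ with
\begin{equation}\label{eq:slow}
\text{duration }h\le C_\Om\delta^{-1}|x-y|
\qquad\text{and action at most }Mh.
\end{equation}

\begin{lem}\label{lem:lip}
\emph{(a)} The function $u^\ep$ has a $K$-Lipschitz extension $U$ to
$\R^n\times[0,\infty)$, where $K$ depends only on $\Om$, $H$ and
$\|Dg\|_{L^\infty}$.

\emph{(b)} The function $u$ is Lipschitz, and
$|Du|\le R:=\max\{\|Dg\|_{L^\infty},\|Db\|_{L^\infty}\}$.
\end{lem}

\begin{proof}
(a) Let $\xi:[\tau,t+h]\to\ol\Om_\ep$ be admissible for $(x,t+h)$. If
$\tau>h$, then $\xi(\cdot+h)$ is admissible for $(x,t)$ and has the same cost
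in \eqref{eq:oc}. If $\tau\le h$, the restriction of $\xi(\cdot+h)$ to $[0,t]$
is admissible for $(x,t)$. Its cost exceeds that of $\xi$ by at most $Mh$,
because \eqref{eq:L} and $g\le\ol b$ give
\[
g(\xi(h))\le f_\ep(\xi(\tau),\tau)+A(\xi|_{[\tau,h]})+Mh.
\]
Thus $u^\ep(x,t)\le u^\ep(x,t+h)+Mh$. A constant path in \eqref{eq:dpp} gives
$u^\ep(x,t+h)\le u^\ep(x,t)+Mh$. Finally, using the path \eqref{eq:slow} in
\eqref{eq:dpp},
\[
u^\ep(x,t)\le u^\ep(x,t+h)+Mh\le u^\ep(y,t)+2MC_\Om\delta^{-1}|x-y|.
\]
So $u^\ep$ is Lipschitz on $\ol\Om_\ep\times[0,\infty)$, and it extends with
the same constant.

(b) For $z\in\R^n$, the function $u(x+z,t)-R|z|$ is a subsolution with initial
values at most $g$. Hence $|Du|\le R$ by (F3). With
$M'=\max_{|p|\le R}|\Hbar(p)|$, comparison with $g\pm M't$ gives
$|u(\cdot,h)-g|\le M'h$. Comparison of $u$ with $u(x,t+h)\pm M'h$ then gives
$|u_t|\le M'$.
\end{proof}

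\section{Convexification of the cost function}\label{sec:convex}

We record the displacement, duration and action of a path, and forget where it
starts.

\begin{defn}
The \emph{increment} of a path $\xi:[s,t]\to\ol\Om_\ep$ is
\[
\big(\xi(t)-\xi(s),\ t-s,\ A(\xi)\big)\in\R^{n+2}.
\]
Let $\Gamma$ be the set of all increments, and let $\Gamma_k$ be the set of
sums of $k$ elements of $\Gamma$. For $h\ge0$ and $z\in\R^n$, let
\[
m_h(z):=\inf\{a:(z,h,a)\in\Gamma\},\qquad\text{with }\inf\emptyset=+\infty.
\]
\end{defn}

Since $0\in\Gamma$, the sets $\Gamma_k$ increase with $k$. By \eqref{eq:L}, we
have $m_h\ge-Mh$ and $m_h(0)\le Mh$. The first lemma is a familiar description
of $\Hbar$ from weak KAM theory.

\begin{lem}\label{lem:dual}
The function $\Hbar$ is convex. For all $h\ge0$ and $p\in\R^n$,
\begin{equation}\label{eq:dual}
h\Hbar(p)\le m_h^*(p)\le h\Hbar(p)+\osc\phi_p.
\end{equation}
Moreover, $\osc\phi_p\le C\ep$ for $|p|\le R$.
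\end{lem}

\begin{proof}
Note that $m_h^*(p)=\sup\{p\cdot z-a:(z,h,a)\in\Gamma\}$. By \eqref{eq:corr},
every $(z,h,a)\in\Gamma$ satisfies $p\cdot z-a\le h\Hbar(p)+\osc\phi_p$, which
is the second inequality. If $x$ is a minimum point of $\phi_p$, the right side
of \eqref{eq:corr} is at least $\phi_p(x)-m_h^*(p)$, which gives the first.

It follows that $\Hbar=\lim_{h\to\infty}m_h^*/h$ is convex, hence locally
bounded. Using the path \eqref{eq:slow} in \eqref{eq:corr}, we get
$\phi_p(x)-\phi_p(y)\le C|x-y|$ for $|p|\le R$. Since $\phi_p$ is
$\ep\Z^n$-periodic, $\osc\phi_p\le C\ep$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:hull}
The set $\conv\Gamma$ is contained in the closure of $\Gamma_{n+3}$.
\end{lem}

\begin{proof}
Put $d=n+2$. We claim that
\begin{equation}\label{eq:half}
\tfrac12\Gamma_{2k+d}\subset\Gamma_{k+d}\qquad\text{for every }k\ge1.
\end{equation}
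Let $Z$ be the sum of the increments of $2k+d$ paths. The increment of a path
$\xi$ is the integral of $(\dot\xi,1,L(\xi/\ep,\dot\xi))$. Placing these $2k+d$
integrands one after another, we obtain $\psi\in L^1([0,T];\R^d)$ with
$\int_0^T\psi=Z$.

For a unit vector $\theta=(\theta_0,\dots,\theta_d)\in\R^{d+1}$, divide $[0,T]$
into consecutive intervals $I_0,\dots,I_d$ of lengths
$T\theta_0^2,\dots,T\theta_d^2$, and set
\[
F(\theta)=\sum_{i=0}^d\operatorname{sgn}(\theta_i)\int_{I_i}\psi.
\]
The map $F:\mathbb{S}^d\to\R^d$ is odd. It is continuous, because
$\int_{I_i}\psi\to0$ as $\theta_i\to0$. By the Borsuk--Ulam theorem, such a map
has a zero $\theta$.

The $d$ cuts given by this $\theta$ and the $2k+d-1$ junctions between the
paths divide $[0,T]$ into at most $2k+2d$ intervals of positive length. The
integral of $\psi$ over each of them belongs to $\Gamma$, since a restriction of
a path is a path. Each lies in some $I_i$, and we sort them into two groups
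according to the sign of $\theta_i$. As $F(\theta)=0$, the integrals in each
group add up to $Z/2$. One of the groups has at most $k+d$ members, which proves
\eqref{eq:half}.

Applying \eqref{eq:half} $j$ times, we find
\[
2^{-j}\Gamma_{2^j}\subset2^{-j}\Gamma_{2^j+d}\subset\Gamma_{1+d}=\Gamma_{n+3}.
\]
The set on the left contains every convex combination of elements of $\Gamma$
with weights in $2^{-j}\Z$. As $j$ varies, these combinations are dense in
$\conv\Gamma$.
\end{proof}

We can now replace $L$ by $\Lbar$ in \eqref{eq:dpp}.

\begin{prop}\label{prop:key}
Let $U$ and $K$ be as in Lemma~\ref{lem:lip}, and let $C_1=(n+3)\sqrt n\,K$.
For all $x,q\in\R^n$, $t\ge0$ and $h>0$,
\[
U(x+hq,t+h)\le U(x,t)+h\Lbar(q)+C_1\ep.
\]
\end{prop}

\begin{proof}
Let $(z,h,a)$ be the increment of a path, and let
$(x,t)\in\R^n\times[0,\infty)$. Shifts in time and translations by $\ep\Z^n$ do
not change the increment. So we may assume that the path starts at time $t$
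from a point $x'$ with $|x'-x|\le\sqrt n\,\ep/2$. By \eqref{eq:dpp} we have
$U(x'+z,t+h)\le U(x',t)+a$, and therefore
\[
U(x+z,t+h)\le U(x,t)+a+\sqrt n\,K\ep.
\]
Since $(x,t)$ is arbitrary, we can apply this $n+3$ times in succession. We get
\begin{equation}\label{eq:incr}
U(x+z,t+h)\le U(x,t)+a+C_1\ep
\end{equation}
for all $(z,h,a)\in\Gamma_{n+3}$. By Lemma~\ref{lem:hull} and the continuity of
$U$, \eqref{eq:incr} holds for all $(z,h,a)\in\conv\Gamma$.

Now fix $x$, $t$ and $h>0$. The set of pairs $(z,a)$ satisfying \eqref{eq:incr}
is closed, is preserved when $a$ increases, and contains
$\conv\{(z,a):(z,h,a)\in\Gamma\}$. It therefore contains the closed convex hull
of the epigraph of $m_h$. Since $m_h$ is bounded below and not identically
$+\infty$, this hull is the epigraph of $m_h^{**}$ \cite[Section 12]{Roc}.
Finally, the first inequality in \eqref{eq:dual} gives
\[
m_h^{**}(hq)=\sup_p\{hp\cdot q-m_h^*(p)\}\le h\Lbar(q).
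\]
So \eqref{eq:incr} holds for $(z,a)=(hq,h\Lbar(q))$ whenever $\Lbar(q)$ is
finite. Otherwise there is nothing to prove.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1. The lower bound $u^\ep\ge u-C\ep$.}
By Lemma~\ref{lem:lip}(b), we have $u_t+\Hbar(Du)\le0$ and $|Du|\le R$ almost
everywhere. Let $u_\eta$ be a mollification of $u$ in $(x,t)$ at scale $\eta$
that averages only over later times, so that it is defined for all $t\ge0$. By
Jensen's inequality, $u_\eta$ satisfies both inequalities everywhere.

Let $\xi:[\tau,t]\to\ol\Om_\ep$ be admissible for $(x,t)$, with increment
$(z,h,a)$. Apply the mean value theorem to $u_\eta$ on the straight segment from
$(\xi(\tau),\tau)$ to $(x,t)$. For some $p$ with $|p|\le R$,
\[
u_\eta(x,t)-u_\eta(\xi(\tau),\tau)\le p\cdot z-h\Hbar(p)\le a+C\ep,
\]
where the last inequality is Lemma~\ref{lem:dual}. Since $u\le\ol b$ and
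$u(\cdot,0)=g$, we have $u(\xi(\tau),\tau)\le f_\ep(\xi(\tau),\tau)$. Letting
$\eta\to0$, we obtain
\[
u(x,t)\le f_\ep(\xi(\tau),\tau)+A(\xi)+C\ep.
\]
Taking the infimum over $\xi$ gives $u(x,t)\le u^\ep(x,t)+C\ep$.

\medskip\noindent
\textbf{Step 2. The upper bound $u^\ep\le u+C\ep$.}
The set $Q=\{q:\Lbar(q)<\infty\}$ is convex, and it is nonempty because $\Hbar$
is convex and finite. For $(x,t)\in\R^n\times[0,\infty)$, define
\[
w(x,t):=\sup_{h\ge0,\ q\in Q}\left\{U(x+hq,t+h)-h\Lbar(q)\right\}.
\]
By Proposition~\ref{prop:key},
\begin{equation}\label{eq:wU}
U\le w\le U+C_1\ep.
\end{equation}
As a supremum of $K$-Lipschitz functions, $w$ is $K$-Lipschitz. For $h>0$,
$h'\ge0$ and $q,q'\in Q$, convexity gives
$(h+h')\Lbar\big(\frac{hq+h'q'}{h+h'}\big)\le h\Lbar(q)+h'\Lbar(q')$. Hence
\[
w(x+hq,t+h)\le w(x,t)+h\Lbar(q).
\]
Suppose that $\varphi$ is $C^1$ and $w-\varphi$ has a local maximum at $(x,t)$,
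with $t>0$. For $q\in Q$ and small $h>0$,
\[
\varphi(x,t)-\varphi(x-hq,t-h)\le w(x,t)-w(x-hq,t-h)\le h\Lbar(q).
\]
Divide by $h$, let $h\to0$, and take the supremum over $q$. This gives
$\varphi_t+\Hbar(D\varphi)\le0$ at $(x,t)$. Thus $w_t+\Hbar(Dw)\le0$ in the
viscosity sense.

It remains to check the obstacle and the initial values. Given $x\in\R^n$,
choose $y\in\partial\Om$ with $b(x,y)=\ol b(x)$. By periodicity we may assume
that $|\ep y-x|\le\sqrt n\,\ep$. By \eqref{eq:wU},
$|w(x,t)-u^\ep(\ep y,t)|\le C\ep$ for all $t\ge0$. Using \eqref{eq:bdry} and
the Lipschitz continuity of $b$ and $g$, we find
\[
w(x,t)\le b(\ep y,y)+C\ep\le\ol b(x)+C\ep,
\qquad |w(x,0)-g(x)|\le C\ep.
\]
So $w-C\ep$ is a Lipschitz subsolution of \eqref{eq:lim}, bounded on every
strip, with initial values at most $g$. By (F3) and \eqref{eq:wU}, we conclude
that $u^\ep=U\le w\le u+C\ep$ on $\ol\Om_\ep\times[0,\infty)$.
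\end{proof}

\section{Discussions}\label{sec:disc}

The rate in Theorem~\ref{thm:main} cannot be improved; see
\cite[Section 5.1]{HT}. Three parts of the original argument have no
counterpart here.

First, the metric estimate that \cite{HT} takes from \cite{HJMT} requires a
travel time of at least $\ep$ and a bounded mean velocity. This calls for a
velocity bound on minimizers and a separate treatment of paths that start on the
boundary shortly before time $t$. Lemma~\ref{lem:dual} and
Proposition~\ref{prop:key} hold for all durations and velocities, and we never
use a minimizing path.

Second, the proof of that metric estimate joins pieces of a curve by connectors
that avoid the holes, and speeds up part of the curve to recover the time spent
on them. In Proposition~\ref{prop:key} the pieces are never joined. The
Lipschitz bound for $U$ pays for the gaps.

Third, \cite{HT} establishes a representation formula for $u$, and relates $u$
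to the averaged metric through qualitative homogenization. Here $\Hbar$ enters
directly through \eqref{eq:dual}, and the comparison principle takes the place
of a formula for $u$.

\appendix
\section{Distance in $\ol\Om$}

\begin{lem}\label{lem:dist}
There is a constant $C_\Om$ such that any $x,y\in\ol\Om$ are joined by a curve
in $\ol\Om$ of length at most $C_\Om|x-y|$.
\end{lem}

\begin{proof}
Let $\rho(x,y)$ be the infimum of the lengths of curves in $\ol\Om$ from $x$ to
$y$. Every point of $\ol\Om$ has a relative neighborhood that is bi-Lipschitz
equivalent to a ball or a half-ball. Since $\ol\Om/\Z^n$ is compact, there are
$r,c>0$ such that $\rho(x,y)\le c|x-y|$ whenever $|x-y|\le r$. As $\ol\Om$ is
connected, $\rho$ is finite and continuous. By periodicity, it is bounded by
some $B$ on the set where $|x-y|\le3\sqrt n$.

If $|x-y|>r$, divide the segment from $x$ to $y$ into $N\le|x-y|+1$ parts of
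length at most $1$. Replace each interior division point by a point of $\ol\Om$
within distance $\sqrt n$. Then $\rho(x,y)\le NB\le B(1+1/r)|x-y|$. Any
$C_\Om>\max\{c,B(1+1/r)\}$ has the required property.
\end{proof}

\end{document}
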